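\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\PA}{\mathcal{PA}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tA}{\tilde A}
\newcommand{\tR}{\tilde R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{The cyclotomic trace and the derived functor of $K$-theory}
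\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corti\~nas has shown that the left derived functor of rational $K$-theory with respect to nilpotent extensions is the fiber of the Chern character to negative cyclic homology. We compute the derived functor of integral $K$-theory. Over any ground ring and in all degrees, it is the fiber of the cyclotomic trace, and the same holds for connective ring spectra (Theorem 3.3). Thus topological cyclic homology is determined by $K$-theory. We also compute the derived functor of noncommutative de Rham cohomology in every characteristic (Theorem 4.1), and we find, for every field, the exact range of degrees in which $K$-theory satisfies the noncommutative Poincar\'e lemma (Theorem 5.1).
\end{abstract}
\maketitle

\section*{0. Introduction}

In [C1], Corti\~nas localizes the category of pro-algebras over a field at the infinitesimal deformations, and computes two left derived functors. In characteristic zero, the derived functor of the de Rham complex $X$ of Cuntz and Quillen [CQ1] is periodic cyclic homology. For algebras over $\Q$, the derived functor of rational $K$-theory is, in degrees at least $2$, the fiber of the Chern character to negative cyclic homology. Our aim is to remove the restrictions on the ground ring, on the coefficients and on the degree. We prove that, over any commutative ring $k$, the derived functor of integral nonconnective $K$-theory is the fiber of the cyclotomic trace (Theorem 3.3). Explicitly, every associative $k$-algebra $A$ gives a fiber sequence
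\begin{equation}\tag{1}
\holim_{B\twoheadrightarrow A}K(B)\longrightarrow K(A)\xrightarrow{\ \mathrm{tr}\ }TC(A),
\end{equation}
where the limit runs over all surjections with nilpotent kernel from not necessarily unital $k$-algebras. The result holds as well for pro-algebras over a field, for connective ring spectra, and for additive $\infty$-categories (Theorem 6.1). Its analogue for truncating invariants of arbitrary stable $\infty$-categories is false (Proposition 6.2). It follows from (1) that $TC$ and the trace can be defined in terms of $K$-theory alone. Moreover the trace is terminal among the maps out of $K$-theory that satisfy the Dundas--Goodwillie--McCarthy theorem (Corollary 3.4).

The same method applies to de Rham cohomology. Over any commutative ring, the derived functor of periodic cyclic homology is the fiber of the map to its profinite completion. Over a field this is also the derived functor of $X$, which therefore vanishes in positive characteristic (Theorem 4.1).

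The derived functors of [C1] are obtained by evaluation on a single quasi-free model $UA$ of $A$, and a functor for which this works is called a Poincar\'e functor. We show that, over a field $k$ and for $n\ge1$, the truncation $\tau_{\ge n}K$ is Poincar\'e if and only if $n\ge 2+\dim_k\Omega^1_{k/\Z}$ (Theorem 5.1). Hence the exact sequence of [C1, Theorem 6.2] holds integrally, with $TC$ in place of negative cyclic homology, over all number fields and all perfect fields of positive characteristic. Over $\mathbb C$ none of these truncations is Poincar\'e.

The closest earlier results are those of Corti\~nas. He introduced the limit in (1) in [C2], as hypercohomology on a noncommutative infinitesimal site. Extending [C1], [C2] and [C3], he identified it in all degrees for $K\otimes\Q$, and for $K$ when $k=\Q$ [C4, \S2]. A version for commutative thickenings of schemes in characteristic zero is in [CHW]. In all these cases the target of the character is rational. Integrally, the theorem of Dundas, Goodwillie and McCarthy [DGM] says that the fiber of the trace is invariant under nilpotent extensions. We use that theorem; what we add is that the fiber is universal with this property. Other characterizations of the trace are known. Blumberg, Gepner and Tabuada [BGT2] take $TC$ as given and characterize the trace by multiplicativity. Mukherjee and Nikolaus [MN, \S7] describe a version of $TC$ as the universal $\mathbb A^1$-acyclic invariant under $K$-theory, a property which concerns polynomial homotopy.

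The point to be proved is that the derived functor of $TC$ is zero. Since the limit in (1) does not commute with colimits, this cannot be checked on the terms of the cyclic bar construction. For instance, in characteristic zero periodic cyclic homology is built from those terms, and it is its own derived functor. We observe instead that any functor of the bimodule of $1$-forms which vanishes on the zero bimodule has trivial derived functor (Lemma 2.1). Both $THH$ and its Tate constructions $THH^{tC_p}$ turn out to be cofibers of maps between two such functors, and $TC$ is obtained from them by limits.

Section 1 constructs the derived functors. Section 2 contains the vanishing criterion, which is applied to $K$-theory in Section 3 and to de Rham cohomology in Section 4. The Poincar\'e range is determined in Section 5. Section 6 treats additive and stable categories.

\topic{Note on Notation}
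We write $\Sp$ for the $\infty$-category of spectra, and regard chain complexes as spectra. Limits and fibers of spectra are homotopy limits and fibers; those over large categories are formed in a larger universe. The spectrum of (coherent) natural transformations from $G$ to $F$ is $\map(G,F)$. A spectrum is \emph{$m$-truncated} if its homotopy groups vanish in degrees $>m$. A functor is \emph{initial} if restriction along it does not change limits; left adjoints are initial. The circle group is $\T$. We use repeatedly that if $\ell$ is left adjoint to $r$, then
\begin{equation}\tag{2}
\map(G,\Phi\circ\ell)\simeq\map(G\circ r,\Phi).
\end{equation}

\section*{1. Derived Functors}

\topic{1.0. Algebras and deformations}
We work in either of the following settings.
\begin{itemize}
\item[(D)] $k$ is a commutative ring, $\cA$ is the category of associative, not necessarily unital $k$-algebras, and $\otimes$ is the ordinary tensor product over $k$.
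\item[(S)] $k$ is a connective $\mathbb E_\infty$-ring, $\cA$ is the $\infty$-category of connective nonunital $\mathbb E_1$-algebras over $k$, and $\otimes$ is the tensor product of $k$-module spectra.
\end{itemize}
The functor $A\mapsto\tA=k\oplus A$ identifies $\cA$ with augmented unital algebras. An invariant $F$ of unital algebras defines a functor on $\cA$ by $F(A)=\fib(F(\tA)\to F(k))$. For $K$ and $TC$, which preserve finite products, this is the usual value when $A$ has a unit.

A \emph{deformation} is a map $B\to A$ which on $\pi_0$ is surjective with nilpotent kernel. Deformations are closed under composition. They are also closed under base change. Indeed, let $I$ be the fiber of $B\to A$, let $B'=B\times_AA'$, and let $N\subset\pi_0B$ and $N'\subset\pi_0B'$ be the images of $\pi_0I$. If $N^n=0$ then $(N')^n$ annihilates $\pi_0I$, so $(N')^{n+1}=0$.

We write $\Def(A)\subset\cA_{/A}$ for the full subcategory of deformations. A functor is \emph{nil-invariant} if it inverts deformations. A \emph{left derived functor} of $F:\cA\to\Sp$ is a nil-invariant functor $LF$ with a map $LF\to F$ such that $\map(G,LF)\to\map(G,F)$ is an equivalence for all nil-invariant $G$. In other words, it is the right Kan extension of $F$ along the $\infty$-categorical localization of $\cA$ at the deformations.

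\begin{stmt}{Proposition 1.1}
\textup{(Compare [C2, \S5].)} Every functor $F:\cA\to\Sp$ has a left derived functor, and
\[
LF(A)=\lim_{(B\to A)\in\Def(A)}F(B).
\]
\end{stmt}

\begin{proof}
Let $\mathcal D$ be the full subcategory of the arrow category of $\cA$ spanned by the deformations, and let $s,t:\mathcal D\to\cA$ be source and target. Define $LF$ as the right Kan extension of $Fs$ along $t$. The inclusion of $\Def(A)$ in the comma category $A/t$ has a right adjoint, given by base change. Hence it is initial, which gives the formula.

Let $f:A\to A'$ be a deformation. Composition with $f$ is a functor $f_!:\Def(A)\to\Def(A')$, left adjoint to base change $f^*$. Thus restriction along $f_!$ is an equivalence $LF(A')\to LF(A)$. Its composite with $LF(f)$ is the endomorphism of $LF(A)$ induced by the maps $B\to f^*f_!B\to B$, which are identities. So $LF$ is nil-invariant.

Finally, $A\mapsto 1_A$ is left adjoint to $s$ and is a section of $s$. For nil-invariant $G$ we get from (2) that
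$\map(G,LF)\simeq\map(Gt,Fs)\simeq\map(Gs,Fs)\simeq\map(G,F)$.
This equivalence is induced by the projection $LF(A)\to F(A)$ at the object $1_A$.
\end{proof}

\begin{stmt}{Lemma 1.2}
\textup{([C2, 5.1].)} In setting \textup{(D)}, let $P\to A$ be a surjection from a free algebra. Let $P_m$ be the free product of $m+1$ copies of $P$, and $J_m=\ker(P_m\to A)$. Then
\[
LF(A)\simeq\lim_{[m]\in\Delta}\ \lim_n F(P_m/J_m^n).
\]
\end{stmt}

\begin{proof}
Let $B\in\Def(A)$, and let $E$ be the nonempty set of maps $P\to B$ over $A$. Every map $P_m\to B$ over $A$ kills a power of $J_m$, so $\operatorname{colim}_n\Hom_{/A}(P_m/J_m^n,B)=E^{m+1}$. The simplicial set $[m]\mapsto E^{m+1}$ is contractible. Therefore the functor $\Delta\times\mathbb N^{op}\to\Def(A)$ is initial.
\end{proof}

\topic{1.3. Pro-algebras}
Let $k$ be a field, and let $\PA$ be the category of countably indexed pro-algebras, with the deformations of [C1, 1.0]. We extend functors to $\PA$ by $F(\{A_i\})=\lim_iF(A_i)$. This is right Kan extension along $\cA\subset\PA$, so $\map(G,F)\simeq\map(G|_{\cA},F|_{\cA})$ for every $G:\PA\to\Sp$. A deformation in $\PA$ is isomorphic to an inverse system of deformations of algebras, and hence is inverted by the extension of $LF$. It follows that this extension is the left derived functor of $F$ on $\PA$.

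Recall that a pro-algebra is \emph{quasi-free} if maps out of it lift along deformations. Examples are the pro-algebras $P/J^\infty=\{P/J^n\}$ with $P$ free [CQ2], and in particular $UA=TA/JA^\infty$, where $TA$ is the tensor algebra and $JA=\ker(TA\to A)$. By [C1, 5.2], a functor is \emph{Poincar\'e} exactly when it inverts deformations between quasi-free pro-algebras. If the extension of $F$ is Poincar\'e, the cosimplicial spectrum of Lemma 1.2 is constant, and $LF(A)\simeq F(UA)$. So in this case $LF$ is the derived functor of [C1].

\section*{2. A Vanishing Criterion}

\topic{2.0. Algebras with bimodules}
Let $\cM$ be the category of pairs $(A,M)$, where $A\in\cA$ and $M$ is an $\tA$-bimodule over $k$, discrete in setting (D) and connective in setting (S). A map $(A,M)\to(B,N)$ consists of a map $A\to B$ and a map of $\tA$-bimodules $M\to N$. A pair defines a split square-zero extension $A\oplus M\to A$. The bimodule
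\[
\Omega^1A=\fib(\tA\otimes\tA\to\tA)
\]
corepresents derivations; for setting (S) see [HA, \S\S7.3.4--7.3.5]. This says that
\begin{equation}\tag{3}
A\mapsto(A,\Omega^1A)\quad\text{is left adjoint to}\quad(A,M)\mapsto A\oplus M .
\end{equation}

We call $F:\cA\to\Sp$ \emph{negligible} if $\map(G,F)=0$ for every functor $G$ that inverts all the maps $A\oplus M\to A$. A negligible functor has $LF=0$. Negligible functors are closed under shifts, cofibers and arbitrary limits.

Vanishing results related to the next lemma appear in [C3], for infinitesimal cohomology, and in [IM], for limits over free presentations.

\begin{stmt}{Lemma 2.1}
Let $\Phi:\cM\to\Sp$ be a functor with $\Phi(A,0)=0$ for all $A$. Then $A\mapsto\Phi(A,\Omega^1A)$ is negligible.
\end{stmt}

\begin{proof}
Write $e(A,M)=A\oplus M$ and $\pi(A,M)=A$, and suppose that $Ge\to G\pi$ is an equivalence. The functor $A\mapsto(A,0)$ is left adjoint to $\pi$. Applying (2) to (3) and to this adjunction, we get
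\[
\map(G,\Phi(-,\Omega^1))\simeq\map(Ge,\Phi)\simeq\map(G\pi,\Phi)\simeq\map(G,\Phi(-,0))=0.\qedhere
\]
\end{proof}

A functor $T:\cM\to\Sp$ is called \emph{exact} if each $T(A,-)$ preserves $0$ and takes short exact sequences (cofiber sequences in setting (S)) to fiber sequences. Below, $\tA$ acts on $k$ through the augmentation.

\begin{stmt}{Theorem 2.2}
Let $T:\cM\to\Sp$ be exact, and assume that the augmentation induces an equivalence $T(A,k\otimes\tA)\to T(0,k)$ for all $A$. Then the functor
\[
\overline T(A)=\fib\bigl(T(A,\tA)\to T(0,k)\bigr)
\]
is negligible.
\end{stmt}

\begin{proof}
Multiplication and augmentation give a natural commutative square
\[
\begin{CD}
T(A,\tA\otimes\tA)@>>>T(A,\tA)\\
@VVV @VVV\\
T(A,k\otimes\tA)@>\simeq>>T(0,k).
\end{CD}
\]
By exactness, the top map has fiber $T(A,\Omega^1A)$. The left map, and hence the diagonal composite, has fiber $T(A,A\otimes\tA)$. Thus there is a natural fiber sequence
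\begin{equation}\tag{4}
T(A,\Omega^1A)\longrightarrow T(A,A\otimes\tA)\longrightarrow\overline T(A).
\end{equation}
The first term is negligible by Lemma 2.1. The sequence $\Omega^1A\to\tA\otimes\tA\to\tA$ splits as a sequence of right modules. Applying $-\otimes_{\tA}k$ to it, we obtain a natural identification of left modules $\Omega^1A\otimes_{\tA}k\simeq A$. So the second term of (4) is $\Phi(A,\Omega^1A)$ for
\[
\Phi(A,M)=T\bigl(A,(M\otimes_{\tA}k)\otimes\tA\bigr),
\]
and it too is negligible by Lemma 2.1.
\end{proof}

\section*{3. The Derived Functor of $K$-theory}

\topic{3.0. Hochschild homology with coefficients}
Fix a map $\Lambda\to k$ of connective $\mathbb E_\infty$-rings; we need $\Lambda=\Sph$ and $\Lambda=k$. In this subsection and in Lemma 3.1 all tensor products are derived. For a unital $\Lambda$-algebra $B$ and a bimodule $M$, let $H(B,M)$ be Hochschild homology relative to $\Lambda$. For a prime $p$, the spectrum
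\[
H^{(p)}(B,M)=H(B,M\otimes_B\cdots\otimes_BM)\qquad(p\text{ factors})
\]
has a natural $C_p$-action. It is the realization of the simplicial $C_p$-object $[n]\mapsto(M\otimes_\Lambda B^{\otimes_\Lambda n})^{\otimes_\Lambda p}$, with the factors arranged on a circle; see [LM] and [KMN, \S6]. When $M=B$ this is the edgewise subdivision of the cyclic bar construction. Thus $H^{(p)}(B,B)$ is $HH(B/\Lambda)$ with the action of $C_p\subset\T$.

The following properties are standard. The proof of (i) is the argument of [NS, III.1.1], and (ii) is a case of cyclic invariance [KMN, Theorem E].

\begin{stmt}{Lemma 3.1}
Let $T$ be either $H$ or $(H^{(p)})^{tC_p}$.
\begin{itemize}
\item[(i)] $T(B,-)$ preserves cofiber sequences.
\item[(ii)] Let $B\to C$ be a map of unital algebras. For a $C$-$B$-bimodule $N$, the map $T(B,N)\to T(C,N\otimes_BC)$ is an equivalence. For a $B$-$C$-bimodule $N$, so is $T(B,N)\to T(C,C\otimes_BN)$.
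\end{itemize}
\end{stmt}

\begin{proof}
(i) This is clear for $H$. Regard a cofiber sequence $M'\to M\to M''$ as a two-step filtration of $M$. It induces a finite equivariant filtration of $H^{(p)}(B,M)$ with associated graded $H^{(p)}(B,M'\oplus M'')$, graded by the number $i$ of factors $M'$. The extreme pieces are $H^{(p)}(B,M')$ and $H^{(p)}(B,M'')$. For $0<i<p$ the $i$th piece is a sum indexed by the $i$-element subsets of $C_p$, which $C_p$ permutes freely. Hence it is induced, and its Tate construction is zero.

(ii) By symmetry we treat the first map. For $H$, both sides preserve colimits in $N$, and for $N=C\otimes_\Lambda B$ the map is the identity of $C$. Since $(N\otimes_BC)^{\otimes_Cp}\simeq N^{\otimes_Bp}\otimes_BC$, it follows that the equivariant map on $H^{(p)}$ is an equivalence too.
\end{proof}

We use integral topological cyclic homology, in the form given by Nikolaus and Scholze [NS, \S II.4]:
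\begin{equation}\tag{5}
TC=\fib\Bigl(\varphi-\mathrm{can}:THH^{h\T}\longrightarrow\prod_p(THH^{tC_p})^{h\T}\Bigr).
\end{equation}

\begin{stmt}{Proposition 3.2}
The functors $HH(-/\Lambda)$, $HH(-/\Lambda)^{tC_p}$ and $TC$ on $\cA$ are negligible.
\end{stmt}

\begin{proof}
Let $T(A,M)$ be $H(\tA,M)$ or $H^{(p)}(\tA,M)^{tC_p}$. A short exact sequence of discrete bimodules is a cofiber sequence, so $T$ is exact in both settings by 3.1(i). Apply 3.1(ii) to the augmentation $\tA\to k$ and the bimodule $N=k\otimes\tA$. As $N$ is free of rank one on the right, the derived tensor product $N\otimes_{\tA}k$ is $k$. Thus $T(A,k\otimes\tA)\simeq T(0,k)$, and Theorem 2.2 gives the first two assertions. Homotopy fixed points, products and fibers are limits, so the third follows from (5).
\end{proof}

Let $K$ be nonconnective $K$-theory, and put $\Kinv=\fib(\mathrm{tr}:K\to TC)$. The theorem of Dundas, Goodwillie and McCarthy states that $\Kinv$ inverts every map of connective unital ring spectra which on $\pi_0$ is surjective with nilpotent kernel ([DGM, Theorem 7.0.0.2]; see also [R]). It is usually stated for connective $K$-theory. The two forms are equivalent, because negative $K$-groups depend only on $\pi_0$ [BGT1, Theorem 9.53] and are unchanged by nilpotent extensions of rings.

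\begin{stmt}{Theorem 3.3}
\textup{(The derived functor of $K$-theory.)} Let $k$ be a commutative ring or a connective $\mathbb E_\infty$-ring, and let $\cA$ be as in \textup{1.0}.
\begin{itemize}
\item[(i)] If $G:\cA\to\Sp$ inverts split square-zero extensions, then $\map(G,\Kinv)\to\map(G,K)$ is an equivalence.
\item[(ii)] The map $\Kinv\to K$ exhibits $\Kinv$ as the left derived functor of $K$. Thus there is a natural fiber sequence
\[
\lim_{(B\to A)\in\Def(A)}K(B)\longrightarrow K(A)\xrightarrow{\ \mathrm{tr}\ }TC(A),
\]
and a long exact sequence
\[
\cdots\to TC_{n+1}(A)\to \pi_nLK(A)\to K_n(A)\to TC_n(A)\to\cdots\qquad(n\in\Z).
\]
\item[(iii)] If $k$ is a field, then $LK\simeq\Kinv$ also on the category $\PA$ of pro-algebras.
\end{itemize}
\end{stmt}

\begin{proof}
The cofiber of the map in (i) is $\map(G,TC)$, which is zero by Proposition 3.2. Since $\Kinv$ is nil-invariant, (i) shows that it has the universal property of $LK$. Now (ii) follows from Proposition 1.1, and (iii) from 1.3.
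\end{proof}

\begin{stmt}{Corollary 3.4}
\textup{(i)} There is a natural equivalence
\[
TC(A)\simeq\Sigma\lim_{(B\to A)\in\Def(A)}\fib\bigl(K(B)\to K(A)\bigr).
\]
\textup{(ii)} Let $c:K\to F$ be a map of functors on $\cA$ which induces an equivalence on the relative terms of every split square-zero extension. Then the space of factorizations of the trace as $K\xrightarrow{c}F\to TC$ is contractible.
\end{stmt}

\begin{proof}
(i) The category $\Def(A)$ has a terminal object, so the constant diagram $K(A)$ has limit $K(A)$. Hence the displayed limit is $\fib(LK(A)\to K(A))=\Sigma^{-1}TC(A)$.

(ii) The functor $\fib(c)$ inverts split square-zero extensions. By Proposition 3.2, $\map(F,TC)\to\map(K,TC)$ is an equivalence.
\end{proof}

\topic{Remark 3.5}
For $k=\Q$ the Tate terms in (5) vanish and $TC$ is negative cyclic homology, so we recover the result of [C4, \S2] for $\Q$-algebras. In the theorem it is necessary to work with nonunital algebras, even if $A$ has a unit. With unital algebras and unital maps only, the index category for $A=k$ would have the initial object $k$, and the limit would be $K(k)$.

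\section*{4. The Derived Functor of de Rham Cohomology}

\topic{4.0}
In this section we are in setting (D). Write $HH$ for derived Hochschild homology over $k$, and $HP=HH^{t\T}$. Every spectrum $Y$ sits in a fiber sequence
\begin{equation}\tag{6}
\Hom(\Q,Y)\longrightarrow Y\longrightarrow\prod_pY^\wedge_p,
\end{equation}
where $\Hom$ is the function spectrum. If $k$ is a field, the de Rham complex $XA=(A\rightleftarrows\Omega^1A_\natural)$ is the periodic complex of the first truncation of the Hochschild mixed complex. That is, $X=(\tau_{\le1}HH)^{t\T}$, and there is a natural map $HP\to X$. In positive characteristic $X$ is not Poincar\'e [C1, 5.5].

\begin{stmt}{Theorem 4.1}
\textup{(Compare [C1, 5.4].)}
\begin{itemize}
\item[(i)] For every commutative ring $k$, the left derived functor of $HP$ is $\Hom(\Q,HP)$.
\item[(ii)] If $k$ is a field, then $LHP\to LX$ is an equivalence. Hence $LX\simeq HP$ if $\operatorname{char}k=0$, and $LX=0$ if $\operatorname{char}k>0$.
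\end{itemize}
\end{stmt}

\begin{proof}
(i) By [NS, II.4.2] we have $HP^\wedge_p\simeq(HH^{tC_p})^{h\T}$, which is negligible by Proposition 3.2. In view of (6), it remains to show that $\Hom(\Q,HP)$ is nil-invariant. We follow Goodwillie's argument [G].

It suffices to consider a surjection $B\to A$ whose kernel $I$ has square zero. The filtration $\tilde B\supset I\supset0$ induces an equivariant decreasing filtration $F^w$ of the Hochschild homology of $\tilde B$. Its $w$th graded piece $\mathrm{gr}^w$ is the weight $w$ part of the Hochschild homology of $\tA\oplus I$, where $I$ has weight one. So the fiber of $HP(B)\to HP(A)$ is $(F^1)^{t\T}$.

The $w$th stage of the filtration of the cyclic bar construction vanishes in simplicial degrees $<w-1$. Hence $F^w$ is $(w-1)$-connective. Therefore $\lim_w(F^w)_{h\T}$ and $\lim_w(F^w)^{h\T}$ are zero, and
\[
(F^1)^{t\T}\simeq\lim_w(F^1/F^w)^{t\T}.
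\]
Derivations of a differential graded algebra act trivially on its periodic cyclic homology [G]. Apply this to the Euler derivation of a flat, weight graded resolution of $\tA\oplus I$. It shows that the homotopy groups of $(\mathrm{gr}^w)^{t\T}$ are killed by $w$. So $\Hom(\Q,-)$ vanishes on $(\mathrm{gr}^w)^{t\T}$ for $w\ge1$, and hence on $(F^1)^{t\T}$.

(ii) The fiber of $HP\to X$ is $E=(\tau_{\ge2}HH)^{t\T}$. As in (i), $E\simeq\lim_j(\tau_{[2,j]}HH)^{t\T}$. Each term of this tower has a finite filtration whose graded pieces have as nonzero homotopy groups copies of $HH_i$, $2\le i\le j$. If $R$ is a quasi-free pro-algebra, the pro-vector spaces $HH_i(R)$ are zero for $i\ge2$, because $\Omega^1R$ is a retract of a free pro-bimodule ([CQ2]; see also the proof of 5.2). Thus $E(R)=0$, and $LE=0$ by Lemma 1.2. The last assertion follows from (i), since $HP$ is a $k$-module.
\end{proof}

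\section*{5. The Poincar\'e Range}

\topic{5.0}
In this section $k$ is a field with prime field $k_0$. We write $\Omega^*_k$ for the commutative differential forms of $k$ over $k_0$, and $d=\dim_k\Omega^1_k\le\infty$. Thus $d$ is the transcendence degree of $k$ in characteristic zero, and the size of a $p$-basis in characteristic $p$. As $k$ is a filtered colimit of smooth $k_0$-algebras, the Hochschild--Kostant--Rosenberg theorem gives
\begin{equation}\tag{7}
HH_*(k/k_0,V)=\Omega^*_k\otimes V
\end{equation}
for every $k$-vector space $V$. All functors are extended to pro-objects by taking limits, and $K_n$ and $\tau_{\ge n}K$ are formed after that extension.

\begin{stmt}{Theorem 5.1}
\textup{(Compare [C1, 6.2].)} The following are equivalent for an integer $n\ge1$.
\begin{itemize}
\item[(i)] $n\ge d+2$.
\item[(ii)] The functor $\tau_{\ge n}K$ on $\PA$ is Poincar\'e.
\item[(iii)] The map $\Kinv_n(A)\cong\Kinv_n(UA)\to K_n(UA)$ is an isomorphism for all $A\in\PA$.
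\end{itemize}
In particular, if $d$ is finite, every pro-algebra $A$ has an exact sequence
\[
\cdots\to K_{d+3}(A)\to TC_{d+3}(A)\to K_{d+2}(UA)\to K_{d+2}(A)\to TC_{d+2}(A).
\]
\end{stmt}

The proof rests on a bound for $TC$ of a quasi-free pro-algebra (Proposition 5.5). First we need two lemmas.

\begin{stmt}{Lemma 5.2}
Let $T:\cM\to\Sp$ be exact. Suppose that, for all algebras $A$ and vector spaces $V$, the spectrum $T(0,V)$ is $m$-truncated and $T(0,V\otimes\tA)\simeq T(A,\tA\otimes V\otimes\tA)$. Then $T(R,\tR)$ is $(m+1)$-truncated for every quasi-free pro-algebra $R$.
\end{stmt}

\begin{proof}
Put $E=\tR\otimes R\otimes\tR$. The bimodule map $E\to\Omega^1R$, $a\otimes r\otimes b\mapsto a\,dr\,b$, has the linear section $a\,dr\mapsto a\otimes r\otimes1$. So $R\oplus E\to R\oplus\Omega^1R$ is a deformation, and the homomorphism $r\mapsto(r,dr)$ lifts to $R\oplus E$. The adjunction (3) passes to pro-objects, and it turns this lifting into a section of $(R,E)\to(R,\Omega^1R)$. Hence $T(R,\Omega^1R)$ is a retract of $T(R,E)$.

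Both $T(R,E)$ and $T(R,\tR\otimes\tR)$ are limits of $m$-truncated spectra, so they are $m$-truncated. Thus $T(R,\tR)$ is the cofiber of a map $T(R,\Omega^1R)\to T(R,\tR\otimes\tR)$ of $m$-truncated spectra.
\end{proof}

\topic{5.3. The Frobenius}
Suppose that $\operatorname{char}k=p>0$. We recall from [NS, \S IV.4] that
\begin{gather*}
\pi_*THH(\F_p)^{h\T}=\Z_p[u,v]/(uv-p),\qquad \pi_*THH(\F_p)^{t\T}=\Z_p[v^{\pm1}],\\
\pi_*THH(\F_p)=\F_p[u],\qquad \pi_*THH(\F_p)^{tC_p}=\F_p[v^{\pm1}],
\end{gather*}
where $|u|=2$ and $|v|=-2$. We have $\mathrm{can}(u)=pv^{-1}$, and $\varphi:THH(\F_p)\to THH(\F_p)^{tC_p}$ is a connective cover.

On an equivariant $THH(\F_p)$-module $Y$, the class $u$ acts by an equivariant map $\Sigma^2Y\to Y$, with cofiber $Y/u$. For a unital $\F_p$-algebra $B$ and a bimodule $M$ over $\F_p$, we have $THH(B,M)/u\simeq HH(B/\F_p,M)$. Since $\mathrm{can}(u)$ is zero in $\pi_2THH(\F_p)^{tC_p}$, we also have:
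\begin{equation}\tag{8}
\text{a map of $THH(\F_p)^{tC_p}$-modules is an equivalence if it is one modulo $\mathrm{can}(u)$.}
\end{equation}
The Tate diagonal gives a natural map $\varphi:THH(B,M)\to THH^{(p)}(B,M)^{tC_p}$, which is the cyclotomic Frobenius when $M=B$ [KMN, \S6]. Let $Z(B,M)$ be its fiber. The functor $Z$ has both properties of Lemma 3.1. For smooth commutative algebras over a perfect field, the analogue of the next estimate is due to Hesselholt [H].

\begin{stmt}{Lemma 5.4}
If $\operatorname{char}k=p$ and $d<\infty$, then $Z(k,V)$ is $(d-3)$-truncated for every $k$-vector space $V$.
\end{stmt}

\begin{proof}
By (7), the spectrum $THH^{(p)}(k,V)/u$ is $d$-truncated for all $V$. The Tate construction commutes with filtered colimits of $d$-truncated spectra. It follows from (8) that $Z(k,-)$ commutes with filtered colimits of vector spaces, and hence with direct sums. So it suffices to treat $V=k$. For $k=\F_p$ this case follows from 5.3. Thus $Z(\F_p,V)$ is $(-3)$-truncated for all $V$.

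Let $x_1,\dots,x_d$ be a $p$-basis of $k$, and let $P=\F_p[x_1,\dots,x_d]\subset k$. By 3.1(ii), the spectrum $Z(P,P\otimes_{\F_p}P)\simeq Z(\F_p,P)$ is $(-3)$-truncated. The Koszul complex is a resolution of $P$ of length $d$ by finite free bimodules. Hence $Z(P,P)$ is $(d-3)$-truncated.

For a commutative ring $S$, the maps $S\to THH(S)\xrightarrow{\varphi}THH(S)^{tC_p}$ are maps of $\mathbb E_\infty$-rings, and they make $Z(S,S)$ an $S$-module. As $k$ is flat over $P$, it remains to prove that $k\otimes_PZ(P,P)\simeq Z(k,k)$. The map $k\otimes_PTHH(P)\to THH(k)$ is an equivalence, because both sides are connective and modulo $u$ it induces the isomorphism $k\otimes_P\Omega^*_P\cong\Omega^*_k$.

For the Tate terms, by (8) it is enough to show that
\[
k\otimes_P(THH(P)/u)^{tC_p}\longrightarrow(THH(k)/u)^{tC_p}
\]
is an equivalence. For $S=P$ and $S=k$, the Postnikov filtration of $THH(S)/u$ is finite. Its pieces are shifts of the modules $\Omega^i_S$, with trivial action. Every homotopy group of $(\Omega_S^i)^{tC_p}$ is a copy of $\Omega^i_S$. The ring $S$ acts on it through the Tate-valued Frobenius $S\to S^{tC_p}$, that is, through $p$th powers [NS, \S\S IV.1--IV.2]. For this action $\Omega^i_S$ is free, in both cases, on the forms $x_1^{a_1}\cdots x_d^{a_d}\,dx_{j_1}\cdots dx_{j_i}$ with $0\le a_l<p$ and $j_1<\dots<j_i$. So the map is an equivalence on each piece.
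\end{proof}

\begin{stmt}{Proposition 5.5}
If $d<\infty$ and $R$ is a quasi-free pro-algebra, then $TC(R)$ is $(d+1)$-truncated.
\end{stmt}

\begin{proof}
As $TC(R)$ is a summand of $TC(\tR)$, we may treat the latter. By (7), 3.1 and 5.2, the spectrum $HH(\tR/k_0)$ is $(d+1)$-truncated. In characteristic zero $TC(\tR)=HH(\tR/\Q)^{h\T}$, and we are done.

In characteristic $p$ we adapt the calculation of $TC$ of a perfect field in [HM]. For $\F_p$-algebras, $TC$ is the fiber of an endomorphism of $TR=\lim_rTR^r$, where $TR^1=THH$ and there are cartesian squares
\[
\begin{CD}
TR^{r+1}@>\rho>>TR^r\\
@V\Gamma_{r}VV @VV\hat\Gamma_rV\\
THH^{hC_{p^r}}@>\mathrm{can}>>THH^{tC_{p^r}}.
\end{CD}
\]
Here $\Gamma_0=1$ and $\hat\Gamma_r=\varphi^{hC_{p^{r-1}}}\circ\Gamma_{r-1}$; see [NS, \S II.4]. Evaluate each of these functors on $\tR$. By Lemmas 5.2 and 5.4, the fiber of $\varphi$ is $(d-2)$-truncated. The maps $\Gamma_r$ and $\hat\Gamma_r$ have the same fiber, and by induction on $r$ it is $(d-2)$-truncated too.

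Let $q\ge d+2$. Then $\hat\Gamma_r$ is an isomorphism on $\pi_q$. Since $THH/u$ is $(d+1)$-truncated, every element of $\pi_qTHH^{hC_{p^r}}$ is a multiple of $u$. Its image under $\mathrm{can}$ is therefore a multiple of $p$. Hence
\[
\rho(\pi_qTR^{r+1})\subset p\,\pi_qTR^r .
\]
But $\pi_qTR^r$ is a module over $\pi_0TR^r(\F_p)=\Z/p^r$ [HM]. So $\rho^r:\pi_qTR^{2r}\to\pi_qTR^r$ is zero. As this holds for all $r$ and all $q\ge d+2$, the spectrum $TR$ is $(d+1)$-truncated, and then so is $TC$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
Assume (i). By Proposition 5.5, the map $\tau_{\ge n}\Kinv(R)\to\tau_{\ge n}K(R)$ is an equivalence for every quasi-free $R$. Since $\Kinv$ is nil-invariant, this gives (ii), (iii) and the exact sequence.

Suppose now that $1\le n\le d+1$. Let $A$ be the one-dimensional algebra with zero product. Then $\Kinv(A)=0$, and $UA\cong\{tk[t]/(t^m)\}_m$ is a quasi-free deformation of $0$. To refute (ii) and (iii) it suffices to show that $K_n(UA)\ne0$. Choose $x_1,\dots,x_{n-1}\in k$ with linearly independent differentials. The symbols
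\[
\{1+t,x_1,\dots,x_{n-1}\}\in K_n(k[t]/(t^m))
\]
are compatible as $m$ varies, and they vanish at $t=0$. By the Milnor sequence they come from an element of $K_n(UA)$. For $m=2$, the Dennis trace of the symbol in Hochschild homology over $k_0$ is, up to sign,
\[
d\log(1+t)\otimes d\log x_1\cdots d\log x_{n-1}\in HH_1(k_0[t]/(t^2))\otimes_{k_0}\Omega^{n-1}_k .
\]
This is a nonzero element of a K\"unneth summand of $HH_n(k[t]/(t^2))$.
\end{proof}

\section*{6. Additive and Stable Categories}

\topic{6.0}
We end with a Morita invariant form of Theorem 3.3. Let $\Add$ be the $\infty$-category of small additive $\infty$-categories. Invariants of stable categories are evaluated on $\Add$ by passing to the stable envelope. Following [LT], a localizing invariant $E$, not necessarily preserving filtered colimits, is \emph{truncating} if $E(B)\simeq E(\pi_0B)$ for all connective ring spectra $B$. Elmanto and Sosnilo [ES] define nilpotent extensions in $\Add$, and prove that truncating invariants, such as $\Kinv$, invert them.

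Let $D=\Sph[\eps]$ be the spherical ring of the pointed monoid $\{0,1,\eps\}$ with $\eps^2=0$. For $\cC\in\Add$, let $\cC[\eps]$ be the tensor product of $\cC$ with the category of finite free $D$-modules. The projection $\cC[\eps]\to\cC$ is a nilpotent extension.

\begin{stmt}{Theorem 6.1}
If $G:\Add\to\Sp$ inverts all the maps $\cC[\eps]\to\cC$, then $\map(G,TC)=0$. Hence $\Kinv$ is the left derived functor of $K:\Add\to\Sp$ with respect to nilpotent extensions. In particular, on $\Add$ every map from a truncating invariant to $K$ lifts uniquely to $\Kinv$.
\end{stmt}

\begin{proof}
The automorphism $1+\eps$ of the $D$-module $D$ defines a loop in the space of natural functors $\cC\to\cC[\eps]$. For every $F:\Add\to\Sp$ this loop gives a map $S^1_+\otimes F\to F(-[\eps])$. Let $\lambda_F:\Sigma F\to F(-[\eps])$ be its restriction to the fiber of $S^1_+\otimes F\to F$. It is natural in $F$.

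The loop becomes constant after projection to $\cC$, so $\lambda_G=0$. Thus $\lambda_F\circ\Sigma\alpha=0$ for every $\alpha:G\to F$. If $\lambda_F$ has a left inverse, it follows that $\alpha=0$. Applying this to the shifts of $G$, we get $\map(G,F)=0$. By (5), it suffices to find left inverses for $F=THH$ and $F=THH^{tC_p}$.

We have $THH(\cC[\eps])=THH(\cC)\otimes_{\Sph}THH(D)$ and $\lambda_{THH}=1\otimes\ell$, where the map of cyclotomic spectra $\ell:\Sigma\Sph\to THH(D)$ is the trace of $1+\eps$. Recall from [HM] that $THH(D)=\bigoplus_{w\ge0}\Sigma^\infty B[w]$, where $B[w]$ is the weight $w$ part of the cyclic bar construction of the monoid. Each $B[w]$ is a finite complex, $B[1]=\T_+$, and $\varphi$ is induced by homeomorphisms $B[w]\cong B[pw]^{C_p}$.

The image of $\ell$ in $HH_1(\Z[\eps])$ is $\pm d\log(1+\eps)$, whose weight one part $\pm d\eps$ generates $H_1(\T)$. So the weight one component $\ell_1:\Sigma\Sph\to\Sigma^\infty\T_+$ has a left inverse. This settles $F=THH$.

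Put $Y=THH(\cC)$. For $F=THH^{tC_p}$, the map $\lambda_F:\Sigma Y^{tC_p}\to(Y\otimes_{\Sph} THH(D))^{tC_p}$ is multiplication by $\varphi(\ell)$. Project onto the summand of weight $p$. The quotient $B[p]/B[p]^{C_p}$ is a finite free pointed $C_p$-complex, so
\[
(Y\otimes B[p])^{tC_p}\simeq Y^{tC_p}\otimes B[p]^{C_p}=Y^{tC_p}\otimes\T_+ .
\]
Under this equivalence the projection of $\lambda_F$ is $1\otimes\ell_1$, which has a natural left inverse.
\end{proof}

The last assertion of the theorem does not extend to all stable categories.

\begin{stmt}{Proposition 6.2}
On the $\infty$-category of small stable $\infty$-categories there is a truncating invariant $E$ with a nonzero map $E\to TC$. Hence $\map(E,\Kinv)\to\map(E,K)$ is not an equivalence.
\end{stmt}

\begin{proof}
Localization at $KU$ is smashing and takes $\Z$ to $\Q$ [B]. Let $W$ be the $KU$-localization of $\Sph/p$, and let $E=\Hom(W,TC)$, with the map $E\to TC$ induced by $\Sph\to W$. Since $W$ has trivial integral homology, $\Hom(W,-)$ vanishes on Eilenberg--Mac Lane spectra, and hence on all bounded below spectra. For a connective ring spectrum $B$, formula (5) builds $TC(B)$ from bounded below spectra by limits and shifts. So $E(B)=0$, and $E$ is truncating.

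On the other hand, $THH(KU)$ is $KU$-local, and local spectra are closed under limits and colimits. So $TC(KU)$ is local, and $E(KU)\to TC(KU)$ is the fiber of multiplication by $p$. If this map were null, then $p$ would be split injective, and therefore invertible, on $TC(KU)$. This is impossible, because there is a ring map $TC(KU)\to KU$.
\end{proof}

\end{document}
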